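# Longitudinal–transverse coupling and the disappearance of the second excitation in water

Claude

*Autonomous unpublished manuscript*

## Abstract

The dynamic structure factor $S(Q,\omega)$ of water contains a weakly dispersing second excitation. It fades when the relaxation time $\tau$ approaches its inverse frequency $1/\Omega_T$, while sound remains fast. This rule has so far been empirical. We derive it for a harmonic network of arbitrary structure whose bonds have a finite lifetime. The memory function is obtained in closed form, and contains the viscoelastic and mode-interaction descriptions as limits. The area of the second excitation follows exactly, for broad and for sharp bands. For weak mixing, above the crossing with the sound mode, it passes through zero at $\Omega_T\tau\simeq1-c_0^2/c_\infty^2$. At finite mixing, a sharp level far below the sound mode has zero area when $\Omega_T+r=1/\tau$, where $r$ is the half width of the central line. In a nearly tetrahedral network the second excitation is shown to consist of divergence-free motions, made visible by the distortion of the bond angles.

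## I. INTRODUCTION

The hydrogen bonds of liquid water form a nearly tetrahedral network that is renewed within picoseconds. Its vibrations and its rearrangements therefore overlap in the terahertz range, where both contribute to the $S(Q,\omega)$ measured by inelastic x-ray (IXS) and neutron scattering.

One consequence is the rise of the sound velocity from $c_0\approx1500$ m/s to $c_\infty\approx3200$ m/s, which is well described by a viscoelastic memory function [1]. The spectra also show a second excitation, near 6 meV, which simulations associate with transverse motion [2]. Pontecorvo et al. [3] followed it from 263 to 419 K. They found that it disappears around $\Omega_T\tau=1$, at temperatures where the longitudinal mode is still elastic. Their analysis added a damped oscillator of adjustable intensity to the viscoelastic spectrum. They left open the construction of a single memory function producing both excitations.

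Later experiments have refined this picture. Cunsolo et al. [4] found a crossover where both the frequency and the width of the mode match $1/\tau$. Ishikawa and Baron [5] showed that no second mode is needed up to $4.2$ nm$^{-1}$ once the interference of sound with the central line is retained. From its pressure dependence, Rescigno et al. [6] concluded that the mode is a broad superposition of transverse acoustic and optic branches. A different reading attributes both fast sound and the second excitation to an avoided crossing of two modes [7].

On the theoretical side, mode-coupling theory describes relaxation and vibration together through a factorization approximation [8]. Polarization mixing in static disordered media has been treated in a generalized Born approximation [9]. To our knowledge, neither these nor other works give the intensity of the second excitation as a function of $\tau$, or explain why it should vanish near $\Omega_T\tau=1$.

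In this paper we obtain *i)* the missing memory function, *ii)* the intensity law and its zero, and *iii)* the transverse character of the excitation. These are analytical results for a model, and no new data are reported. Section II defines the model and derives its memory function. Section III analyzes the spectrum, and Section IV gives the conclusions.

## II. MODEL

### A. The relaxing network

Molecules of unit mass vibrate about fixed positions $\mathbf r_i$, arranged in any way. The elastic energy is $\frac12\sum_\alpha\sigma_\alpha^2$, with one stress $\sigma_\alpha$ for each bond or bond angle. Velocities and stresses obey
$$\dot v=-B^\dagger\sigma,\qquad\dot\sigma=Bv,$$
so that $D=B^\dagger B$ is the dynamical matrix.

Bond renewal is introduced in the spirit of transient network theory [10]. Each $\sigma_\alpha$ is replaced, independently and at rate $\gamma=1/\tau$, by a fresh thermal value. The motion and the renewals both preserve the equilibrium distribution, in which all components of $v$ and $\sigma$ are independent Gaussians of equal variance. Averaging over renewals adds $-\gamma\sigma$ to the second equation. Since the equations are linear, their averaged form gives the correlation functions exactly.

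Let $u_i=N^{-1/2}\hat{\mathbf Q}\,e^{i\mathbf Q\cdot\mathbf r_i}$ be the longitudinal plane wave. The Laplace transform of its normalized velocity correlation is
$$Y(z)=\Big\langle u\Big|\Big[z+\frac D{z+\gamma}\Big]^{-1}\Big|u\Big\rangle=(z+\gamma)G(s),\qquad s=z(z+\gamma),\tag{1}$$
where
$$G(s)=\langle u|(s+D)^{-1}|u\rangle=\int\frac{\rho(d\lambda)}{s+\lambda}.\tag{2}$$
The probability measure $\rho$ distributes the plane wave over the normal modes, of squared frequency $\lambda=\Omega^2$. Mixing means that $\rho$ gives a weight $W>0$ to a low-frequency band, in addition to the longitudinal one.

As in Ref. [3], the normalized density correlator obeys
$$\ddot F+\omega_0^2F+\int_0^tm(t-t')\dot F(t')\,dt'=0,\tag{3}$$
with $\omega_0=c_0(Q)Q$ fixed by the static structure factor and thermal relaxation neglected. The last assumption of the model is that $m$ is the memory function of the network, $Y=1/(z+m)$. Then
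$$F(z)=\frac1{z+\omega_0^2Y(z)}=\frac1{z+(z+\gamma)g(s)},\qquad g\equiv\omega_0^2G.\tag{4}$$
The spectrum $S(Q,\omega)/S(Q)=\mathrm{Re}\,F(i\omega)/\pi$ is non-negative, because $\mathrm{Re}\,Y(i\omega)\ge0$.

### B. Theoretical formalism

For every network, the memory function has the form
$$m(z)=\frac{\Delta_0^2}{z+\gamma}+\int w(d\lambda)\,\frac z{z^2+\gamma z+\lambda},\tag{5}$$
where $\Delta_0^2\ge0$ and the positive measure $w$ do not depend on $\tau$.

To see this, eliminate the subspace orthogonal to $u$. This gives
$$1/G=s+\langle u|D|u\rangle-\int\frac{\nu(d\lambda)}{s+\lambda},\qquad\nu\ge0.$$
Since $G\le1/s$ for $s>0$, the measure $w=\nu/\lambda$ has total mass at most $\langle u|D|u\rangle$. Call the difference $\Delta_0^2$. Then $1/G-s=\Delta_0^2+\int w(d\lambda)\,s/(s+\lambda)$. By Eq. (1), division by $z+\gamma$ gives Eq. (5).

The simplest case has two levels, with weight $W$ at frequency $\Omega_T$ and weight $1-W$ at frequency $\Delta$. Then
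$$m(t)=\Delta_0^2e^{-t/\tau}+w\,e^{-t/2\tau}\Big[\cos\tilde\omega t-\frac{\sin\tilde\omega t}{2\tilde\omega\tau}\Big],\tag{6}$$
with
$$\tilde\Omega^2=(1-W)\Omega_T^2+W\Delta^2,\qquad\tilde\omega^2=\tilde\Omega^2-\gamma^2/4,$$
$$\Delta_0^2=\frac{\Omega_T^2\Delta^2}{\tilde\Omega^2},\qquad w=\frac{W(1-W)(\Delta^2-\Omega_T^2)^2}{\tilde\Omega^2}.$$

For $W=0$, Eq. (6) is the viscoelastic model, and $\tau$ is the time called $\tau_\alpha$ in Ref. [3]. For $\tau\to\infty$, the characteristic equation of (3) becomes
$$(z^2+\omega_0^2+\Delta_0^2+w)(z^2+\tilde\Omega^2)=w\tilde\Omega^2,$$
which describes two interacting modes.

A group of singularities of $F(z)$ contributes $\frac1{2\pi i}\oint e^{zt}F\,dz$ to $F(t)$. The value of this contribution at $t=0$ is the **area** of the corresponding component of $S(Q,\omega)/S(Q)$. We denote by $A_0$ the area of the central line and by $A_T$ that of the second excitation. The fitted intensity ratio of Ref. [3] is an estimate of $A_T$. Although the total spectrum is positive, the area of a single component can be negative.

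## III. ANALYSIS AND DISCUSSION

### A. The longitudinal dynamics

Suppose that $\rho$ vanishes below $\lambda_m>8\gamma^2/27$, so that all modes satisfy $\Omega\tau>0.544$. Then $F$ has exactly one real pole, $z=-r$, and the central line is a Lorentzian of half width $r$. With $y=\gamma-r$, its area satisfies
$$\frac{1-A_0}{A_0}=\omega_0^2\int\rho(d\lambda)\,\frac{\lambda-y^2}{(\lambda-ry)^2}.\tag{7}$$
This holds at any mixing. For one level and $\tau\to\infty$ it reduces to Mountain's generalization of the Landau–Placzek ratio [5,11].

To derive it, note that real $z$ gives $s\ge-\gamma^2/4>-\lambda_m$, so $g$ is regular and positive. Hence $1/F$ is positive for $z\ge0$ and negative for $z\le-\gamma$. It has a zero in between, and every real zero obeys $r=y\,g(-ry)$. Since
$$\frac d{dz}\,\frac{z+\gamma}{s+\lambda}=\frac{\lambda-(z+\gamma)^2}{(s+\lambda)^2},$$
the slope $1/A_0$ of $1/F$ at such a zero is given by Eq. (7).

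It remains to show uniqueness. Writing $\lambda-y^2=(\lambda-ry)-y(y-r)$, we have
$$\frac1{A_0}=\frac\gamma y-y(y-r)\,\omega_0^2\int\frac{\rho(d\lambda)}{(\lambda-ry)^2}.$$
This is positive if $y\le r$. If $y>r$, it is at least
$$\frac\gamma y-\frac{r(y-r)}{\lambda_m-ry}=\frac{\gamma\lambda_m-2ry^2}{y(\lambda_m-ry)},$$
which is positive because $2ry^2\le8\gamma^3/27$. Every real zero thus has positive slope, and there is only one.

The sound doublet is much less sensitive to $\tau$. For $W=0$, with $\Omega_\infty^2=\omega_0^2+\Delta^2=c_\infty^2Q^2$, the denominator of $F$ factorizes as
$$(z+r)(z^2+yz+\Omega_\infty^2-ry).$$
The squared sound frequency therefore obeys
$$\Omega_\infty^2-\gamma^2/4\le\Omega_L^2\le\Omega_\infty^2.\tag{8}$$
If $\Omega_T\ll\Omega_\infty$, sound is still fast when $\gamma$ reaches $\Omega_T$.

### B. The second excitation

**Broad band.** Let $\rho$ have a Hölder continuous density $\rho(\lambda)$ in the band. Modes with $\lambda>\gamma^2/4$ produce a cut of $F$ along $\mathrm{Re}\,z=-\gamma/2$. The area it carries per unit $\lambda$ is, at any mixing,
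$$a(\lambda)=\omega_0^2\,\rho(\lambda)\,\frac{\lambda|1+g|^2-\gamma^2}{|\lambda(1+g)^2-\gamma^2g|^2},\qquad g=g(-\lambda+i0),\tag{9}$$
wherever the denominator is nonzero. A mode therefore adds to the area if $\Omega\tau|1+g|>1$, and subtracts from it if $\Omega\tau|1+g|<1$.

To derive Eq. (9), let $z_\pm$ be the two solutions of $z(z+\gamma)=s$. They satisfy
$$z_++z_-=-\gamma,\qquad z_+z_-=-s,\qquad dz_\pm=\pm\frac{ds}{z_+-z_-}.$$
Equation (4) gives $F(z_\pm)=1/(z_\pm-gz_\mp)$, and
$$(z_+-gz_-)(z_--gz_+)=-[s(1+g)^2+\gamma^2g].$$
The area enclosed by two conjugate contours is therefore $\frac1{2\pi i}\oint\Phi\,ds$, with
$$\Phi(s)=\frac{F(z_+)-F(z_-)}{z_+-z_-}=\frac{1+g}{s(1+g)^2+\gamma^2g}.\tag{10}$$
On the cut, $a=-\mathrm{Im}\,\Phi/\pi$ and $\mathrm{Im}\,g=-\pi\omega_0^2\rho$. Moreover $1/\Phi=s(1+g)+\gamma^2g/(1+g)$ has imaginary part
$$\big(-\lambda+\gamma^2/|1+g|^2\big)\,\mathrm{Im}\,g.$$
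Equation (9) follows.

The cut is the whole second excitation provided no pole has split off from it. A sufficient condition is $|g(s)|\le\kappa<1$ for $|s|\le R^2$, where $R$ is a frequency above the band. Indeed, by Eq. (4), any pole in this range lies in the disc $|z|\le\kappa|z+\gamma|$. This disc surrounds the origin and does not reach the line $\mathrm{Re}\,z=-\gamma/2$. We count its poles, together with the overdamped modes, in the central line. The denominator of Eq. (9) is then at least $\lambda^2(1-\kappa)^4$, and
$$A_T=\int_{\lambda>\gamma^2/4}a(\lambda)\,d\lambda,$$
with the integral taken over the band.

For a band extending from $\Omega_a$ to $\Omega_b$, it follows that
$$A_T>0\ \text{ if }\ \Omega_a\tau>\frac1{1-\kappa},\qquad A_T<0\ \text{ if }\ \frac12<\Omega_b\tau<\frac1{1+\kappa}.\tag{11}$$
By continuity in $\tau$, the area passes through zero in between, whatever the shape of the band.

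**Sharp level, weak mixing.** Let $\rho$ have a small isolated weight $W$ at $\Omega_T>\gamma/2$. This adds $W\omega_0^2/(s+\Omega_T^2)$ to $g$. Let $g$ now denote the real value of the remaining part at $s=-\Omega_T^2$.

Expand Eq. (10) on a small fixed contour around this point. The first-order residue is $W\omega_0^2\,\partial\Phi/\partial g$, where
$$\frac{\partial\Phi}{\partial g}=-\frac{s(1+g)^2+\gamma^2}{[s(1+g)^2+\gamma^2g]^2}.$$
The denominator cannot vanish, because $g/(1+g)^2\le1/4$ for real $g$. For $g\ne-1$ we obtain
$$A_T=\frac{W\omega_0^2}{\Omega_T^2(1+g)^2}\;\frac{1-X^{-2}}{(1-gX^{-2})^2}+O(W^2),\qquad X=\Omega_T\tau|1+g|.\tag{12}$$
The first factor is the area for permanent bonds. The second gives its entire dependence on $\tau$.

For a single longitudinal level, $g=\omega_0^2/(\Delta^2-\Omega_T^2)$, and the area vanishes at
$$\boxed{\;\Omega_T\tau_c=\left|1-\frac{\omega_0^2}{\Omega_\infty^2-\Omega_T^2}\right|\;}\tag{13}$$
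For $\omega_0\to0$, Eq. (12) is proportional to $1-(\Omega_T\tau)^{-2}$, and the empirical rule $\Omega_T\tau=1$ is recovered exactly. For $\Omega_\infty\gg\Omega_T$ the threshold is $1-c_0^2/c_\infty^2$.

The threshold is not the point of critical damping, which is $\Omega_T\tau=1/2$. When $\Omega_T\tau_c>1/2$, the poles are still complex at $\tau_c$. Their width is $\Gamma_T=1/\tau$, so that frequency, width and relaxation rate are all comparable there, as observed in Ref. [4].

A pair of poles with zero area contributes a term $\mathrm{const}/(z^2+\Gamma_Tz+\Omega_T^2)$ to $F$. Its spectrum is proportional to
$$\frac{\Omega_T^2-\omega^2}{(\Omega_T^2-\omega^2)^2+\Gamma_T^2\omega^2}.$$
This is the interference shape identified for the sound mode in Ref. [5]. At the threshold, the second excitation has become a reshaping of the wings of the central line.

**Sharp level, finite mixing.** Now move the longitudinal band to high frequency, holding fixed
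$$\varepsilon=\omega_0^2\int_L\frac{\rho(d\lambda)}\lambda,\qquad\alpha=\frac{W\omega_0^2}{\Omega_T^2}.$$
On bounded sets of $s$,
$$g(s)\to\varepsilon+\frac{\alpha\Omega_T^2}{s+\Omega_T^2},\tag{14}$$
with corrections of order $\varepsilon/\Delta^2$, where $\Delta$ is the lower edge of the longitudinal band. The areas of the low-frequency singularities converge accordingly.

The limiting $F$ behaves as $1/[(1+\varepsilon)z]$ at infinity, so $A_0+A_T=1/(1+\varepsilon)$. For $\Omega_T^2\tau^2>8/27$, the argument of Sec. III A still applies, and the longitudinal band contributes $\varepsilon$ to the right side of Eq. (7). Hence
$$A_T=\frac{\alpha A_0\,\Omega_T^2}{1+\varepsilon}\;\frac{\Omega_T^2-y^2}{(\Omega_T^2-ry)^2}.\tag{15}$$
For any $\alpha>0$, the area is zero precisely when
$$\boxed{\;\Omega_T+r=1/\tau\;}\tag{16}$$
The mixing strength does not appear explicitly in this relation.

To solve it, put $\xi=1/(\Omega_T\tau)-1$, which is less than 1. The area is positive when the point $z=\Omega_T-\gamma=-\xi\Omega_T$ lies to the right of $-r$. This happens when $1/F$ is positive at that point, where
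$$1/F=\Omega_T\Big[-\xi+\varepsilon+\frac\alpha{1-\xi}\Big].$$
Thus $A_T$ has the sign of $\alpha-(\xi-\varepsilon)(1-\xi)$.

Take $\varepsilon\le2/3$, which ensures that the zero below lies in the range $\Omega_T^2\tau^2>8/27$. If $\alpha\le(1-\varepsilon)^2/4$, the first zero met on decreasing $\tau$ is
$$\Omega_T\tau_c=\frac2{3+\varepsilon-\sqrt{(1-\varepsilon)^2-4\alpha}},\qquad\frac2{3+\varepsilon}\le\Omega_T\tau_c\le\frac1{1+\varepsilon}.\tag{17}$$
For larger $\alpha$, the area stays positive throughout this range. A sharp and strongly mixed level can then be lost only by broadening.

### C. The transverse origin

So far $\rho$ has been arbitrary. We now calculate it for a connected, periodic, four-coordinated network with $N$ molecules per cell. We write $D=kC^\dagger C+D_b$. Here $(Cv)_{ij}=\mathbf n_{ij}\cdot(\mathbf v_j-\mathbf v_i)$ is the extension of the bond along the unit vector $\mathbf n_{ij}$. The matrix $D_b\ge0$ describes weak, short-range, translation-invariant bending forces that make the network rigid.

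**Ideal network.** Let all bonds have length $d$ and all angles be tetrahedral, as in the idealized lattices of ices Ih and Ic. At each site,
$$\sum_j\mathbf n_{ij}=0,\qquad\sum_j\mathbf n_{ij}\mathbf n_{ij}^T=\tfrac43\,\mathbb 1.$$
The displacements with $Cv=0$ form the low band found by Weaire and Alben [12].

For such a displacement, $J_{ij}=\mathbf n_{ij}\cdot\mathbf v_i$ obeys $J_{ji}=-J_{ij}$ and $\sum_jJ_{ij}=0$. Conversely, any such $J$ gives a displacement $\mathbf v_i=\frac34\sum_jJ_{ij}\mathbf n_{ij}$ with $Cv=0$. The low band thus consists exactly of the divergence-free flows along the bonds. This is the meaning of "transverse" on a network.

For $D_b\to0$, the weight of this band, averaged over the directions of $\mathbf Q$, satisfies
$$\overline W\le\frac12+\frac32\Big[j_0-\frac{2j_1}x-\frac{j_1^2}{1-j_0}\Big]=\frac{x^4}{2100}+O(x^6),\tag{18}$$
where $x=Qd$ and $j_l=j_l(x)$ are spherical Bessel functions.

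To prove this, let $\mu=\hat{\mathbf Q}\cdot\mathbf n_{ij}$, let $\mathbf r_e$ be the midpoint of bond $e$, and take $v$ to be a Bloch wave in the low band. Summing over the $2N$ bonds of a cell,
$$|v|^2=\tfrac32\sum_e|J_e|^2,\qquad\langle u|v\rangle=\frac3{2\sqrt N}\sum_eJ_e\,e^{-i\mathbf Q\cdot\mathbf r_e}\,\mu\cos\frac{x\mu}2.$$
The absence of divergence implies $\sum_eJ_ee^{-i\mathbf Q\cdot\mathbf r_e}\sin(x\mu/2)=0$. Since $W=\max|\langle u|v\rangle|^2/|v|^2$, the Cauchy–Schwarz inequality gives, for every real $\beta$,
$$W\le3\Big\langle\Big(\mu\cos\frac{x\mu}2-\beta\sin\frac{x\mu}2\Big)^2\Big\rangle_{\rm bonds}.$$
The directional average makes $\mu$ uniform on $[-1,1]$. The choice $\beta=j_1/(1-j_0)$ then yields Eq. (18).

For $d=0.28$ nm, the bound is below $10^{-3}$ at $Q=4$ nm$^{-1}$ and is $0.03$ at 10 nm$^{-1}$. An ideal network hardly mixes at small $Q$.

**Distorted network.** Displace the sites by $\delta\,d\,\mathbf b_i$, with $\mathbf b$ any periodic pattern, and define the distortion vector $\mathbf h_i=\sum_j\mathbf n_{ij}$. Let $\delta\to0$ at fixed $N$, with $Q\propto\delta$, $D_b\propto\delta^2$ and $s\propto\delta^2$. To leading order,
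$$\frac1{G(s)}=s+\frac{Q^2}{1/K+\Pi(s)},\qquad K=\frac29kd^2,\tag{19}$$
$$\Pi(s)=\frac9{4Nd^2}\big\langle h\big|P\,(s+PD_bP)^{-1}P\big|h\big\rangle.\tag{20}$$
Here $P$ projects on the divergence-free flows of the ideal network at $Q=0$. The longitudinal compliance is therefore the stretching compliance plus the response of the transverse band.

This is a resummed form of the nonaffine coupling familiar in amorphous solids [13]. To derive it, factor out the Bloch phase:
$$(Cv)_{ij}=\mathbf n_{ij}\cdot\big(e^{i\mathbf Q\cdot\mathbf r_{ij}/2}\mathbf v_j-e^{-i\mathbf Q\cdot\mathbf r_{ij}/2}\mathbf v_i\big).$$
Expand the finite matrix $C$ as $C_0+\delta C_1+O(\delta^2)$.

The equation $C_0^\dagger t=0$ states that the bond tensions $t$ balance at every site. The only linear relation among four tetrahedral vectors is that their sum vanishes, so $t$ must be uniform. The range of $C_0$ is therefore the orthogonal complement of the normalized uniform tension $t_0$.

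With $s=\delta^2s'>0$ and $D_b=\delta^2D_b'$,
$$\delta^2G=\max_v\Big\{2\,\mathrm{Re}\langle u|v\rangle-\langle v|s'+D_b'|v\rangle-k|Cv/\delta|^2\Big\}.$$
At the maximum, $v$ and $Cv/\delta$ stay bounded. Hence $v=v_0+\delta v_1$, with $C_0v_0=0$ and $v_1$ bounded, and
$$Cv/\delta=C_1v_0+C_0v_1+O(\delta).$$
Conversely, every such pair is an admissible trial vector. The best $v_1$ cancels all of $C_1v_0$ except its component along $t_0$. In the limit, $\delta^2G$ is thus the resolvent element of the operator $PD_b'P+k|p\rangle\langle p|$ on the range of $P$, where $p=PC_1^\dagger t_0$.

From $(C^\dagger t)_i=-\sum_jt_{ij}\mathbf n_{ij}e^{i\mathbf Q\cdot\mathbf r_{ij}/2}$ we find
$$\delta\,p=-\frac1{\sqrt{2N}}\Big[Ph+\frac{2i}3Qd\sqrt N\,u\Big]+O(\delta^2).$$
The vector $u$ is now a uniform translation. It is annihilated by $PD_b'P$, and it is orthogonal to $h$ because $\sum_i\mathbf h_i=0$. The formula for a rank-one perturbation gives
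$$G=\frac1s-\frac{KQ^2/s^2}{1+K\Pi+KQ^2/s},$$
which is Eq. (19). Convergence for all $s'>0$ implies convergence of the spectral measures.

When $KQ^2$ greatly exceeds the squared bending frequencies, Eq. (19) gives
$$g=c_0^2/K+c_0^2\,\Pi(s).$$
This is the form assumed in Eq. (14), with $\varepsilon=c_0^2/K$ and one term for each bending level. The second excitation is then non-dispersive, and its strength is
$$W\omega_0^2=\frac{9c_0^2}{4d^2}\,\frac{|Ph|^2}N\le\frac{27c_0^2}{d^2}\Big(\langle\cos\theta\rangle+\frac13\Big).\tag{21}$$
Here $\theta$ is the bond angle, and we used $\langle|\mathbf h_i|^2\rangle=4+12\langle\cos\theta\rangle$.

The strength is generically nonzero. To first order $h=\delta(C_0^\dagger C_0-L)b$, where $L$ is the graph Laplacian, so $Ph=-\delta PLb$. The range of $L$ is the complement of the three translations, and $P$ has rank $N+1$. Thus $PL\ne0$ for $N>2$.

Long transverse waves lie in the range of $P$ and are orthogonal to $p$. The same subspace therefore contains the transverse acoustic waves and the optic-like bending modes, in keeping with the composite character proposed in Ref. [6].

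### D. Comparison with the measurements

For an estimate, take the ambient velocities quoted in the Introduction, $\hbar\Omega_T=6$ meV and $Q=10$ nm$^{-1}$. Then $\hbar\omega_0=9.9$ meV and $\hbar\Omega_\infty=21$ meV, and Eq. (13) gives
$$\Omega_T\tau_c=0.76.$$
With $\varepsilon=0.28$, Eq. (17) gives values between $0.61$ and $0.78$ for $\alpha\le0.13$. At the weak-mixing threshold, Eq. (8) places the sound frequency within 2% of its elastic value.

At this $Q$, Ref. [3] reports $\Omega_T\tau=1$ near 370 K. It also finds $\tau$ proportional to the viscosity, which is 0.38 cP at 359 K and 0.19 cP at 419 K. Interpolation gives $\Omega_T\tau\approx1.1$ and $0.57$ at these two state points. The predicted zero lies between them, and the second excitation is reported to be absent at the hotter one, with sound still fast.

This is a consistency check rather than a fit. The velocities depend on $Q$ and on the thermodynamic state, and the two points differ in pressure.

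## IV. CONCLUSIONS

The disappearance of the second excitation has been derived from a network with a finite bond lifetime. The main results are:

1. One memory function, Eq. (5), produces the central line and both excitations. The intensity of the second excitation at every $\tau$ follows from the spectrum of the permanent network.
2. A band of modes contributes an area with the sign of $\Omega\tau|1+g|-1$. The rule $\Omega_T\tau=1$ is the limit $\omega_0\to0$ of this law. Equations (13), (16) and (17) give the corrections due to the static restoring force and to finite mixing.
3. In a nearly tetrahedral network, the second excitation consists of divergence-free motions. Its strength at small $Q$ is set by the distortion vector $\mathbf h$.

The model keeps the geometry fixed, uses a single lifetime and neglects heat conduction. The third result is asymptotic at fixed cell size, and has not been established for the large distortions and coordination defects of the real liquid. The first two do not depend on it. The measured spectra have not been refitted, and Eqs. (12) and (16) are predictions for such an analysis.

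Finally, the viscoelastic and mode-interaction pictures correspond to the limits $W\to0$ and $\tau\to\infty$ of the same function. An undamped interaction model keeps a positive second intensity as long as the coupling is present. With a finite bond lifetime, that intensity can vanish while the coupling is unchanged and sound remains fast, which is the combination observed in Ref. [3].
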